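# On the free fall of compact stars in non-local gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We constrain the distortion function $f=\sum_n f_n\phi^n$, $\phi=\Box^{-1}R$, of non-local gravity through the motion of stars instead of their mass-radius relation. The quadratic coefficient shifts the post-Newtonian parameter $\beta$, and existing ranging data give $-1.0\times10^{-5}<f_2<2.6\times10^{-5}$. This window is about $2\times10^4$ times narrower than the best one obtained from compact stars. For relativistic stars we derive an exact expression for the violation of universal free fall, and prove that strong coupling cannot screen it if $f$ is convex or concave. No equation of state is needed, only $\rho\ge3p$, regularity conditions and limits on the surface and central redshifts. The pulsar J0337+1715 then bounds every higher power. For a single power at weak coupling, we find $|f_2|<7.7\times10^{-6}$, $|f_3|<3.5\times10^{-5}$ and $|f_4|<1.8\times10^{-4}$.

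## 1. Introduction

Infrared corrections to General Relativity (GR) need not be local. A much studied possibility multiplies the Einstein-Hilbert term by $1+f(\Box^{-1}R)$ [1,2]. Its cosmological versions face well-known difficulties with the time variation of Newton's constant [3]. Independently of cosmology, one may ask how large $f$ can be on the scale of a star.

Weak-field studies have concentrated on the slope $f_1$, which fixes the post-Newtonian parameter $\gamma$ [4–6]. Koivisto [4] limited it at the $10^{-5}$ level and expected the higher terms to remain within solar system bounds. Panotopoulos, Rubio and Lopes [7] turned to compact stars to reach the next coefficient. For selected equations of state (EoS), their mass-radius curves gave $-600\lesssim f_2\lesssim80$ for white dwarfs and $|f_2|\lesssim0.35$ for strange quark star candidates. Later solar system work restricts the parameters of particular vacuum metrics rather than the coefficients $f_n$ [8]. We know of no tighter limit on $f_2$, and of no stellar limit on the higher coefficients.

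Radii are known to several percent at best, and their dependence on $f$ is degenerate with the EoS. The free fall of one pulsar, by contrast, has been measured to two parts in a million [9,10]. Here we show that this measurement determines how far $f$ can depart from a linear function. We use the tensor-multi-scalar formalism of Damour and Esposito-Farèse [11], in which our weak-field result is a short calculation. The main new ingredients are an exact formula for the stellar charge and an estimate of it that does not require $f$ to be small.

Section 2 presents the model, and Section 3 derives the structure equations and two exact relations. Section 4 deals with white dwarfs and other weakly gravitating bodies, and Section 5 with neutron and strange quark stars. We conclude in Section 6.

## 2. The non-local model

We use signature $(-,+,+,+)$ and set the speed of light to one. The action is

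$$
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,R\left[1+f(\Box^{-1}R)\right]+S_{\rm M},\tag{1}
$$

with $f$ smooth, $f(0)=0$, $f_1=f'(0)$ and $f_2=f''(0)/2$. Introducing a multiplier $\xi$ [12] and writing $F=1+f(\phi)+\xi$, the field equations become

$$
\Box\phi=R,\qquad \Box\xi=f'R,\tag{2}
$$

$$
FG_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)F+\partial_{(\mu}\xi\,\partial_{\nu)}\phi-\tfrac12g_{\mu\nu}\,\partial\xi\cdot\partial\phi=8\pi G\,T_{\mu\nu}.\tag{3}
$$

For a perfect fluid of energy density $\rho$ and pressure $p$, the trace of (3) is

$$
\nabla^\mu(F\partial_\mu\phi-3\partial_\mu F)=8\pi G(\rho-3p)+f'(\partial\phi)^2.\tag{4}
$$

In terms of the Einstein-frame metric $\tilde g_{\mu\nu}=Fg_{\mu\nu}$, the gravitational Lagrangian is $\tilde R-2\mathcal G_{ab}\,\partial\varphi^a\cdot\partial\varphi^b$ [4]. Here $\varphi^a=(\sigma,\phi)$, $\sigma=\ln F$, and

$$
2\mathcal G_{ab}\,d\varphi^ad\varphi^b=\tfrac32d\sigma^2-d\sigma\,d\phi+h\,d\phi^2,\qquad h\equiv f'/F.\tag{5}
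$$

This metric degenerates at $F=6f'$. We consider solutions with $F>0$ and $F>6f'$ everywhere, as is the case in the GR limit.

Two remarks on boundary conditions are needed.

1. We take $\phi$ and $\xi$ to be regular and to vanish far from the system, as in the static limit of the retarded Green function. Nonzero ambient values can be absorbed by shifting both fields and rescaling $G$ and $f$. The $f_n$ are then the Taylor coefficients about the ambient value. We neglect the Galactic variation of that value, which is of order $10^{-6}$.
2. Ref. [7] sets $\phi=0$ at the stellar surface and attaches a Schwarzschild exterior without scalar fields. We show below that the radial derivative of $\phi$ is strictly positive at the surface. Such a matching therefore leaves a kink in $\phi$, which by (2) is a sheet of curvature. A regular solution has instead a $1/r$ tail, and this tail is what our tests detect.

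## 3. Tolman-Oppenheimer-Volkoff equations

For a static spherical star we write

$$
d\tilde s^2=-e^{2\nu}dt^2+e^{-2\nu}\left(dl^2+y^2d\Omega^2\right),
$$

with $y=0$ at the regular center and $\nu\to0$ at infinity. A subscript $l$ denotes $d/dl$. A dot denotes $d/d\tau$, where $d\tau=dl/y^2$. We define

$$
K=\dot\nu,\qquad u=\dot\phi,\qquad w=\dot\sigma,\qquad Q=u/F,\qquad J=u-3w,
$$

all of which vanish at the center, together with $(D,P)=4\pi G\,y^2e^{-2\nu}F^{-2}(\rho,p)$. The Einstein equations are

$$
K_l=D+3P,\qquad (yy_l)_l=1+4P,\qquad y_l^2=1+2P+\frac{K^2+\mathcal G}{y^2},\tag{6}
$$

where $2\mathcal G=\frac32w^2-wu+hu^2$.

We choose units with $GM=1$, where $M$ is the Einstein-frame mass, which is also the inertial mass [11]. Then $K$ increases from $0$ at the center to $1$ at the surface and stays equal to $1$ outside.

The depth of the potential is $\chi=-\nu$, with surface and central values $\chi_s$ and $\chi_c$. In GR, $e^\chi-1$ is the redshift. We will use

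$$
\int K\,d\tau=\chi_c,\qquad X\equiv\int K^2d\tau=\int_0^{\chi_c}K\,d\chi\le\chi_c.\tag{7}
$$

Integrals without limits run from the center to infinity.

For a radial function $\psi$ one has $\sqrt{-g}\,\Box\psi=(\dot\psi/F)_l$ per unit solid angle. Equations (2) therefore give $d(\dot\xi/F)=f'\,dQ$. Integrating by parts,

$$
\dot\xi/F=hu-E,\qquad w=2hu-E,\qquad E(l)\equiv\int_0^l f''Q\,\phi_l\,dl.\tag{8}
$$

Equation (4) and the definition of $J$ give

$$
dJ=2(D-3P)\,dl+hu\,d\phi,\qquad J-3E=(1-6h)u=(F-6f')Q.\tag{9}
$$

Differentiating the second relation and using the first,

$$
(F-6f')\,Q_l=2(D-3P)+(3f''\phi_l-\xi_l)\,Q.\tag{10}
$$

Regard this as a linear equation for $Q$ with $Q(0)=0$. If $\rho\ge3p$, its source is non-negative, so $Q\ge0$ and $\phi$ increases outward to zero. If moreover $\rho>3p$ in some layer, then $Q>0$ at all larger radii, as announced in Section 2. Far away, $\phi\simeq-q\,GM/r$ with $q\equiv u_\infty$.

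Our first exact relation concerns free fall. In a tensor-multi-scalar theory, two distant bodies attract with the effective constant

$$
G_{AB}=G\left(1+\mathcal G_{ab}\,\alpha_A^a\alpha_B^b\right),
$$

where $\alpha_A^a$ is read off from the field of the isolated body, $\varphi^a\simeq-\alpha_A^aGM_A/r$ [11]. Our star has $\alpha^a=(w_\infty,q)$. A body with negligible self-gravity has $\alpha_a=\partial_a\ln F^{-1/2}=(-\frac12,0)$. Raising the index with (5) gives $\alpha^a=(2f_1q_0,\,q_0)$, where $q_0=2/(1-6f_1)$.

The star thus falls toward a weakly gravitating body faster than a test mass does, by a factor

$$
1+\Delta=\frac{1-w_\infty/2}{1-f_1q_0}.\tag{11}
$$

Inserting (8), we obtain

$$
(1-f_1q_0)\,\Delta=f_1(q_0-q)+\tfrac12E_\infty,\qquad E_\infty=\int\frac{f''(\phi)}{F}\,u^2\,d\tau.\tag{12}
$$

This holds for any $f$, EoS and compactness. Since $f''$ enters with a positive weight, its effect can be hidden only by changes of sign, by the $f_1$ term, or by a suppression of $u$.

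The second relation controls that suppression. It is a virial identity of the kind known in GR [13]. The last two equations in (6) combine into

$$
\left[y(y_l-1)\right]_l=3P-\frac{K^2+\mathcal G}{2y^2}+\frac12(y_l-1)^2.
$$

The bracket vanishes at the center, and also at infinity, where $y_l-1=O(y^{-2})$. Hence

$$
2\Pi\le X+\int\mathcal G\,d\tau,\qquad \Pi\equiv3\int P\,dl.\tag{13}
$$

From (6) and (9) we also have $J_\infty=2-4\Pi+\int hu^2d\tau$. When (13) is inserted, the terms containing $h$ cancel. Since $q=J_\infty+3w_\infty$, what remains is

$$
q\ \ge\ 2(1-X)+3w_\infty+\frac12\int w\,(u+J)\,d\tau.\tag{14}
$$

Neither the distortion function nor the EoS appears in this inequality.

## 4. White dwarfs and other weakly gravitating bodies

For weak fields, the post-Newtonian parameters of a tensor-multi-scalar theory are [11]

$$
\gamma-1=-\frac{2\alpha^2}{1+\alpha^2},\qquad \beta-1=\frac{\alpha^a\partial_a(\alpha^2)}{4(1+\alpha^2)^2},
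$$

where $\alpha^2=\mathcal G^{ab}\alpha_a\alpha_b$ and everything is evaluated at the ambient fields. The metric (5) gives

$$
\alpha^2=-\frac{2h}{1-6h},\qquad \alpha^a=\frac{(4h,\,2)}{1-6h}.
$$

At $\sigma=\phi=0$ we have $h=f_1$, $\partial_\sigma h=-f_1$ and $\partial_\phi h=2f_2$. Therefore

$$
\gamma-1=\frac{4f_1}{1-8f_1},\qquad \beta-1=-\frac{2(f_2-f_1^2)}{(1-6f_1)(1-8f_1)^2}.\tag{15}
$$

The expression for $\gamma$ is that of Ref. [4]. The one for $\beta$ shows that $f_2$ is not suppressed in the solar system. It multiplies the square of the Newtonian potential, and perihelion advance measures that term. That $\beta$ can differ from one while $\gamma=1$ is a known feature of indefinite field-space metrics [11]. The expansion requires only $|f_2\phi|\ll1$, which is true in the Sun throughout both windows of Ref. [7].

Equation (12) provides an independent check. Consider a Newtonian body with gravitational binding energy $\Omega>0$. To lowest order, $u=2K$, $X=2\Omega/M$, $\Pi=X/2$ and $q_0-q=4\Pi$. Thus

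$$
\Delta=(4f_1+8f_2)\,\frac{\Omega}{M}.\tag{16}
$$

This is the Nordtvedt effect $\Delta=-\eta\,\Omega/M$ [14], with $\eta=4\beta-\gamma-3$ given by (15).

The Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$ [15] implies $|f_1|<1.7\times10^{-5}$ at two standard deviations. The MESSENGER result $\beta-1=(-1.6\pm1.8)\times10^{-5}$ [16] then gives, at the same level,

$$
-1.0\times10^{-5}<f_2<2.6\times10^{-5}.\tag{17}
$$

This needs no stellar model and does not depend on the higher coefficients. Lunar laser ranging, whose uncertainty on $\eta$ is about $10^{-4}$ [17], independently gives $|f_2|\lesssim5\times10^{-5}$.

Low-mass white dwarfs have $\Omega/M\lesssim10^{-4}$, about a thousand times less than neutron stars. We treat them as weakly gravitating in what follows.

## 5. Neutron stars and strange quark stars

The coefficients beyond $f_2$ do not enter (15), and reaching them requires a star in which $\phi$ is sizable. The pulsar J0337+1715 has $M\simeq1.44M_\odot$ and two white dwarf companions [9]. Its timing gives

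$$
|\Delta|<2.3\times10^{-6}\tag{18}
$$

at 95% confidence, under the more conservative of the two noise models of Ref. [10]. We adopt this limit as published.

A perturbative use of (18) would leave a loophole. By (9), a large negative $f'$ suppresses $u$, so a strongly coupled star might conceivably fall as in GR. Our main result excludes this. Consider a solution of the equations of Section 3 such that:

1. $\rho\ge3p\ge0$, $F\ge1/2$ and $F>6f'$ everywhere;
2. $\chi_s\ge a>0$ and $\chi_c\le b$, with $1/2\le b\le3/4$;
3. $f''$ does not change sign for $\phi\le0$;
4. $|f_1|\le\epsilon$ and $|\Delta|\le\epsilon$, where $\epsilon=2\times10^{-5}$.

Then, with no assumption on the size of $f''$,

$$
\boxed{\;|f'(\phi)-f_1|\le1.02\,\frac{|\Delta|+2b\,|f_1|}{1-b}\qquad\text{for}\quad-1.98\,a(1-b)\le\phi\le0.\;}\tag{19}
$$

To prove this, we bound $q$ from below and then integrate the exterior equations. Equation (11) gives $|w_\infty|\le7\epsilon$, and (10) gives $u\ge0$.

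Define the *outer zone* as the region where $f'>0$ if $f$ is convex, or where $f'<0$ if $f$ is concave. Call the remainder the *inner zone*. Because $\phi$ and $f'$ are monotonic, each zone is an interval, possibly empty. In the outer zone $|f'|\le|f_1|$, so $|h|\le2\epsilon$.

If the outer zone reaches $\phi=-1$, then $|f'-f_1|\le|f_1|$ on $[-1,0]$. This implies (19), since $a\le b$ makes the interval in (19) shorter than one. We may therefore assume that $\phi$ changes by at most one across the outer zone.

*Convex $f$.* Here $E\ge0$ and $h\le2\epsilon$, so (9) gives $J\ge(1-12\epsilon)u\ge0$. It also gives $dJ\le2\,dK$ in the inner zone and $dJ\le2\,dK+3\epsilon J\,d\phi$ in the outer zone. By Gronwall's inequality $J\le2e^{3\epsilon}K$, and hence

$$
0\le u,\,J\le2.01K,\qquad E_\infty=2f_1q-w_\infty\le12\epsilon.
$$

In the inner zone, (8) shows that $\xi_l\le0$, so $Q$ is nondecreasing by (10). At the outer edge of this zone, either $f'=0$, or $f'=f_1$ and $Q=q$. Integrating $f''$ from any inner point to that edge therefore gives

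$$
|hu|=|f'|Q\le\epsilon q+E_\infty.
$$

In the outer zone $hu\ge0$. Thus $w=2hu-E\ge-2\epsilon q-3E_\infty\ge-41\epsilon$ everywhere. Using (7),

$$
\frac12\int w(u+J)\,d\tau\ge-41\epsilon\times2.01\,\chi_c\ge-62\epsilon.
$$

*Concave $f$.* Now $E\le0$. In the inner zone $h\ge0$, so (8) and (9) give $w\ge0$ and $J\ge0$. This zone contributes a non-negative amount to the integral in (14), however large $f'$ becomes.

In the outer zone, set $V=J-3E=(1-6h)u$. Then

$$
u\le V\le(1+12\epsilon)u,\qquad dV\ge dJ\ge-2\epsilon V\,d\phi.
$$

So $V$ at any point of this zone is at most $e^{2\epsilon}$ times its value at any larger radius. In particular, $u\le1.01q$. Since $J\ge0$ at the inner edge of the zone, we also have $J\ge-2\epsilon e^{2\epsilon}V\ge-u$. Together with $J\le V$, this gives $0\le u+J\le2.01u$. Finally, $w\ge-4\epsilon u$ by (8). Therefore

$$
\frac12\int w(u+J)\,d\tau\ge-4.02\,\epsilon\int_{\rm outer}u\,d\phi\ge-5\epsilon q.
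$$

In both cases, (14) with $X\le b$ yields

$$
q\ge2(1-b)-83\epsilon\ge1.992\,(1-b).\tag{20}
$$

It follows that $|q-q_0|/q\le\max(1,\,q_0/q-1)\le1.01\,b/(1-b)$. Equation (12) then gives

$$
\frac{|E_\infty|}{q}\le1.01\,\frac{|\Delta|+2b\,|f_1|}{1-b}\le11\epsilon.\tag{21}
$$

*The exterior.* Follow the solution inward from infinity for as long as it remains in vacuum, with $\phi\ge-1$ and $|Q/q-1|\le0.01$. Since $f''$ has one sign, on this interval

$$
|E|\le|E_\infty|,\qquad |f'-f_1|\le\frac{|E_\infty|}{\min Q}.\tag{22}
$$

Thus $|f'|\le13\epsilon$. Equation (8) reads $dF/d\phi=2f'-E/Q$, which gives $|F-1|\le38\epsilon$ and $|F-6f'-1|\le116\epsilon$.

By (9), the quantity $(F-6f')Q=J-3E$ differs from its limit $(1-6f_1)q$ by at most

$$
\int|f'|Q\,d\phi+3|E_\infty|\le47\epsilon q,
$$

the integral being taken over the same interval. Combining these estimates gives $|Q/q-1|<0.004$. The provisional restriction on $Q$ is therefore never saturated, and the interval extends to the surface or to $\phi=-1$.

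On this interval $\dot\phi=FQ\ge0.995q$. The exterior has length $\chi_s\ge a$ in $\tau$, because $K=1$ there. By (20), the interval thus covers all values of $\phi$ down to $-1.98\,a(1-b)$. Inserting (21) and $Q\ge0.996q$ into (22) completes the proof of (19).

For J0337+1715 we take $a=0.17$ and $b=0.6$. In GR, the first choice means a radius below $14.7$ km, to be compared with the estimate $12.45\pm0.65$ km for a $1.4M_\odot$ star [18]. The second means a central redshift below $0.82$.

Two closed-form models [19] illustrate the margin for this mass. A Tolman VII neutron star of radius $11$ km has $\chi_c\simeq0.52$ and $p_c/\rho_c\simeq0.17$. A uniform star of radius $9$ km, a rough proxy for a strange star, has $\chi_c\simeq0.53$ and $p_c/\rho_c\simeq0.23$. With these choices, (19) becomes

$$
|f'(\phi)-f_1|\le2.55\,|\Delta|+3.06\,|f_1|\qquad\text{for}\quad-0.1346\le\phi\le0.\tag{23}
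$$

Every model $f=f_1\phi+f_n\phi^n$ satisfies assumption 3. The resulting limits are listed in Table 1.

Once large couplings are excluded, the constants can be sharpened by working to first order in $f$ and including the stellar interior. On the GR background $F=1$ and $w=\mathcal G=0$. Equations (9) and (13) then give

$$
2(K-X)\le u\le2,\qquad q=2-4\Pi,\qquad \Pi\le X/2,
$$

where $\Pi$ is the usual sensitivity of the mass to $G$ [20]. Equation (12) reduces to

$$
\Delta=4\Pi f_1+\frac12\int f''\,u\,d\phi.\tag{24}
$$

Let $I=\int u\,d\phi=\int u^2d\tau$. For any $\theta\ge0$, the inequality $(u-2\theta K)^2\ge0$ and $d\tau=|d\chi|/K$ imply

$$
\tfrac14u^2\,d\tau\ge\left[2\theta(K-X)-\theta^2K\right]|d\chi|.\tag{25}
$$

Integrating over all $\chi$ with $\theta=1-b$ gives $I\ge4X(1-b)^2$. Hence $4\Pi\le3.125\,I$.

Alternatively, use $K=1$ and $u\ge2(1-X)$ for $\chi\le0.17$, and use (25) with $\theta=1/4$ at greater depths. This gives

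$$
\tfrac14I\ge0.17(1-X)^2+\tfrac7{16}(X-0.17)-0.215X>0.075,
$$

the last inequality holding for every $X$. Thus $I>0.30$.

Since $0\le u\le2$, the integral $\int|\phi|^{n-2}u\,d\phi$ at fixed $I$ is smallest when $u=2$ on $|\phi|\le I/2$. Consequently,

$$
\int|\phi|^{n-2}u\,d\phi\ge\frac{2}{n-1}\left(\frac I2\right)^{n-1}.\tag{26}
$$

For $f=f_1\phi+f_n\phi^n$, Eqs. (24) and (26) give $n|f_n|(I/2)^{n-1}\le|\Delta|+3.125\,I\,|f_1|$. With $I>0.30$, we obtain

$$
|f_n|\le\frac{|\Delta|+0.94\,|f_1|}{n\,(0.15)^{n-1}}.\tag{27}
$$

**Table 1.** Upper limits on $|f_n|$ for $f=f_1\phi+f_n\phi^n$, using (18). "Cassini" means $|f_1|<1.7\times10^{-5}$, with the two observational limits added linearly.

| $n$ | Any coupling, $f_1=0$ | Any coupling, Cassini | First order, $f_1=0$ | First order, Cassini |
|---|---|---|---|---|
| 2 | $2.2\times10^{-5}$ | $2.2\times10^{-4}$ | $7.7\times10^{-6}$ | $6.1\times10^{-5}$ |
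| 3 | $1.1\times10^{-4}$ | $1.1\times10^{-3}$ | $3.5\times10^{-5}$ | $2.8\times10^{-4}$ |
| 4 | $6.1\times10^{-4}$ | $6.0\times10^{-3}$ | $1.8\times10^{-4}$ | $1.4\times10^{-3}$ |
| 5 | $3.6\times10^{-3}$ | $3.6\times10^{-2}$ | $9.1\times10^{-4}$ | $7.3\times10^{-3}$ |

For $f_1=0$, the pulsar limits $|f_2|$ more tightly than the solar system does. When $f_1$ is left free, (17) is the stronger limit.

The first-order analysis also covers the general cubic model, in which $f''$ may change sign. Equations (24) and (26) give

$$
0.225\,|f_3|\le\frac{|\Delta|}{0.30}+3.125\,|f_1|+|f_2|.
$$

Allowing $f_1$ and $f_2$ to take any values permitted in Section 4, we find $|f_3|<3.9\times10^{-4}$.

## 6. Conclusions

In $Rf(\Box^{-1}R)$ gravity, a star carries a long-range field whose effect on its motion is fixed by the exact relation (12). At weak field, this confines $f_2$ to the window (17), with no dependence on stellar modelling. The improvement over Ref. [7] is about four orders of magnitude for strange quark stars and seven for white dwarfs. Within this window, the quadratic term changes the structure equations at a relative level of order $10^{-5}$, far below the precision of radius measurements.

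At strong field, the inequality (19) shows that a convex or concave distortion function must be nearly linear over the range of $\phi$ found outside a pulsar. This constrains every power $\phi^n$ without choosing between hadronic and quark matter, and without assuming a small coupling.

The pulsar limits remain conditional on the assumptions listed in Section 5. In particular, the central redshift of J0337+1715 has not been measured, and we have neglected its rotation. If $f''$ changes sign, a single star constrains only the weighted integral (12), and cancellations among several higher coefficients remain possible. A second star of different compactness would supply a different weight. The triple system containing PSR J0435+3233 [21] is a promising candidate for such a measurement.
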